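\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand\Oh{{\mathcal O}}
\newcommand\sQ{{\mathcal Q}}
\newcommand\C{{\mathbb C}}
\newcommand\per{\!\cdot\!}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\length}{\operatorname{length}}

\begin{document}

\title{A short proof of Manetti's theorem on the Severi inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Severi tried to prove the inequality $c_2\le 2c_1^2$, for minimal surfaces
of Albanese dimension 2, by counting the zeros of a 1-form along a canonical
divisor. Manetti proved it for surfaces with ample canonical bundle, and
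showed that among them equality characterizes the double covers of abelian
surfaces. We give a short proof of both statements, using only textbook
facts, by carrying out Severi's count with multiplicities, one component of
the divisor at a time.
\end{abstract}

\section*{Introduction}

Let $S$ be a smooth complex projective surface with Albanese map
$\alpha\colon S\to\Alb(S)$. The image of $\alpha$ is a surface exactly when
$S$ carries holomorphic 1-forms $\eta,\xi$ with $\eta\wedge\xi\neq0$.
Working with one such pair, we reprove the main theorem of \cite{Ma}.

\begin{thm}[Manetti]\label{main}
Suppose that the compact complex surface $S$ has ample canonical bundle and
that $\dim\alpha(S)=2$. Then
\[2c_1^2(S)-c_2(S)=3\bigl(K_S^2-4\chi(\Oh_S)\bigr)\ge0 .\]
This number is zero if and only if $q(S)=2$ and $\alpha$ is a Galois double
cover of $\Alb(S)$.
\end{thm}

The inequality was asserted by Severi \cite{Sev}, and posed as a conjecture
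by Reid \cite{Reid} and by Catanese \cite{Ca}, who found the gap in Severi's
argument. Manetti's proof studies a 1-cycle in the projectivised cotangent
bundle. It classifies the rational curves that contribute negatively and
estimates local multiplicities by means of cyclic covers and degenerations.
The case of equality is settled with a connectedness theorem of Debarre.
The method was taken further in \cite{MP}.

Pardini \cite{Pa} then proved the inequality for all minimal surfaces of
Albanese dimension 2. Her proof is a brief reduction to the slope inequality
for fibred surfaces \cite{Xiao}, by a limit over \'etale covers; the later
proofs in \cite{Ba}, \cite{BPS2}, \cite{YZ} use the same covers. The limit
does not identify the surfaces with $K_S^2=4\chi(\Oh_S)$. These were
classified by Barja, Pardini and Stoppino \cite{BPS}, using the inequalities
of \cite{Ba}, generic vanishing, Castelnuovo's bound and a theorem of Debarre
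and Fahlaoui. Lu and Zuo \cite{LZ} obtained the same result from a refined
slope inequality and Xiao's bound on automorphism groups. These papers allow
$K_S$ to be only nef, a case which we do not treat.

The proof below needs none of these results, and involves no auxiliary cover,
limit or classification of curves. Its starting point is Severi's: the
isolated zeros of $\eta$ compute $c_2(S)$, and they lie on the divisor
$K=\divi(\eta\wedge\xi)$. We build up this divisor one curve at a time and
bound the length of the zero scheme picked up at each step. The delicate
curves are those on which $\eta$ pulls back to zero. For such a curve $C$ the
natural bound contains the Euler number of $C$, which can be $2$, whereas
ampleness only provides $K\per C\ge1$. Our main observation is that the bound
drops by one as soon as $C$ meets a curve of the same kind that has already
been counted. The reason is that the logarithmic differential of an equation
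of that curve is not exact on $C$ (Proposition~\ref{step}). Since $K$ is
connected, this is enough. In the case of equality the same count gives a
reflection in a neighbourhood of $K$, and this extends to the covering
involution.

Several ingredients are borrowed. From \cite{Ma} we take the removal of the
divisorial zeros of $\eta$, the separate treatment of contracted curves, and
the idea of paying for them by their intersections with the other components
of $K$ (\cite[Lemma 6.2]{Ma}). Item 1 of Proposition~\ref{step} is the
tangency formula for foliations \cite[Ch.~2]{Br}. Item 2 is in the spirit of
\cite{BG} and of the bounds for invariant curves in \cite{EK}. Extending
sections from a neighbourhood of an ample divisor is a standard Lefschetz
argument \cite[Ch.~IV]{Ha}. We prove everything that we use from these
sources.

\subsection*{Notation and standard facts}

Surfaces are smooth, connected and projective over $\C$, and sheaves are
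taken in the analytic topology. We write $e$ for the topological Euler
number, so that $e(C)=2-b_1(C)\le2$ for an irreducible curve $C$. A Galois
double cover is the quotient map by an involution. The identity in
Theorem~\ref{main} is Noether's formula. We also use Riemann--Roch, the
closedness of global holomorphic 1-forms, and the following facts
(see e.g.\ \cite{BPV}).
\begin{itemize}
\item The intersection form on $H^{1,1}(S,\mathbb R)$ has signature
$(1,h^{1,1}-1)$ (Hodge index theorem).
\item If $L$ is ample then $H^0(L^{-1})=H^1(L^{-1})=0$ (Kodaira vanishing).
In particular an effective ample divisor is connected.
\item If $\pi\colon S\to A$ is a Galois double cover of smooth surfaces, then
$\pi_*\Oh_S=\Oh_A\oplus L^{-1}$ and $K_S=\pi^*(K_A+L)$ for a line bundle $L$
on $A$.
\end{itemize}

\section{Preliminaries}

From now on $S$ is as in Theorem~\ref{main}. Fix
$\eta,\xi\in H^0(\Omega^1_S)$ with $\eta\wedge\xi\ne0$ and put
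$K=\divi(\eta\wedge\xi)$.

\begin{defn}
An irreducible component of $K$ is \emph{null} if both $\eta$ and $\xi$ pull
back to zero on its smooth part, and \emph{transverse} otherwise.
\end{defn}

\begin{lem}\label{hodge}
If $N\neq0$ is an effective divisor whose components are null, then $N^2<0$.
In particular $K$ has a transverse component.
\end{lem}

\begin{proof}
The closed real $(1,1)$-form $\theta=i(\eta\wedge\bar\eta+\xi\wedge\bar\xi)$
satisfies $\int_S\theta^2>0$ and $\int_N\theta=0$. The class of $N$ is
nonzero because $K\per N>0$, so the index theorem applies.
\end{proof}

Replacing $\eta$ by $\eta+t\xi$ changes neither $K$ nor its null components.
We can therefore assume that for every component $C$ of $K$:
\begin{enumerate}
\item[(a)] if $C$ is transverse, the pull-back of $\eta$ to $C$ is nonzero;
\item[(b)] as a section of $\Omega^1_S$, the form $\xi$ vanishes along $C$ to
at least the same order as $\eta$.
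\end{enumerate}
Indeed, for a given $C$ each condition excludes at most one $t\in\C$.

Let $E$ be the divisorial part of the zero scheme of $\eta$ and put $R=K-E$.
By (a) the components of $E$ are null. By (b) we have $K\ge2E$, so $R$ is
effective and has the same support as $K$. As a section of $\Omega^1_S(-E)$,
the form $\eta$ vanishes on a finite scheme $Z$, with ideal sheaf $I$. The
length of $Z$ is $c_2(\Omega^1_S(-E))=c_2(S)-K\per E+E^2$, that is,
\begin{equation}\label{c2}
c_2(S)=\length Z+E\per R .
\end{equation}

Consider the derivation
\[v\colon\Oh_S\to\Omega^2_S(-E)\cong\Oh_S(R),\qquad v(u)=\eta\wedge du .\]
In local coordinates write $\eta=\varepsilon(a\,dx+b\,dy)$, where
$\varepsilon$ is an equation of $E$, and trivialize $\Oh_S(R)$ by
$\varepsilon\,dx\wedge dy$. Then
\begin{equation}\label{local}
I=(a,b),\qquad v(u)=au_y-bu_x\in I .
\end{equation}
If $\xi=dg$ locally, then $v(g)$ is an equation of $R$. Hence $Z$ is a
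subscheme of $R$.

\section{Estimation of lengths}

For an effective divisor $D$ let $z(D)$ be the length of the scheme
$Z\cap D$. Thus $z(0)=0$ and $z(R)=\length Z$.

\begin{prop}\label{step}
Let $D\ge0$ be a divisor and $C$ a component of $K$. Put
$\delta=z(D+C)-z(D)$.
\begin{enumerate}
\item If $C$ is transverse, then $\delta\le R\per C+C^2$.
\item If $C$ is null, then $\delta\le R\per C+2$.
\item If $C$ is null and meets a null component $C'\ne C$ of $D$, then
$\delta\le R\per C+1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $h$ and $k$ be local equations of $C$ and $D$. Let $J\subset\Oh_C$ be the
image of the ideal sheaf $(I:k)=\{u\mid uk\in I\}$, which contains $I$. The
module $(I,k)/(I,kh)$ is generated by $k$ and is killed by $h$ and by
$(I:k)$. Therefore
\[\delta\le\length(\Oh_C/J).\]

1) Since $v(uh)=u\,v(h)$ on $C$, the functions $v(h)|_C$ define a section of
$\Oh_C(R+C)$. This section is nonzero by (a), so its zero scheme has length
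$R\per C+C^2$. By \eqref{local} we have $v(h)|_C\in J$, and the bound follows.

2) A local primitive of $\eta$ can be chosen to vanish on $C$. Hence, at all
but finitely many points of $C$, there are coordinates in which $C=\{y=0\}$
and $\eta=d(y^m)$ for some $m\ge1$. At these points $v$ is a unit times
$\partial/\partial x$. So $v$ preserves the ideal of $C$ at these points, and
then everywhere, because $C$ is reduced. The induced map fits into an exact
sequence of sheaves of vector spaces on $C$,
\[0\longrightarrow\C\longrightarrow\Oh_C\stackrel{v}{\longrightarrow}
J(R)\longrightarrow\sQ\longrightarrow0,\]
in which $\sQ$ has finite support. Indeed, a germ killed by $v$ is constant
on each branch of $C$, and $d/dx$ is surjective on $\C\{x\}$. The first three
sheaves have finite-dimensional cohomology, hence so does $\sQ$. Taking Euler
characteristics and using Riemann--Roch on $C$, we get
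\begin{align*}
\length(\Oh_C/J)&=R\per C+\chi(\Oh_C)-\chi(J(R))\\
&=R\per C+e(C)-h^0(\sQ)\ \le\ R\per C+2-h^0(\sQ).
\end{align*}

3) It suffices to show that $\sQ\neq0$. Let $w$ be an equation of $C'$ at a
point $p\in C\cap C'$. Since $C'$ is null, $v$ preserves its ideal, so
$v(w)=cw$ with $c\in\Oh_{S,p}$. Now $cw\in I$ and $w$ divides $k$, hence
$c|_C\in J_p$. If $\sQ_p=0$, then $c|_C=v(u)$ for some $u\in\Oh_{C,p}$. The
germ $e^{-u}w|_C$ is then killed by $v$, and so it is constant. This is
absurd, because $w|_C$ has an isolated zero at $p$.
\end{proof}

\section{A criterion for double covers}

\begin{prop}\label{double}
Assume that $E=0$ and that $I=(h,v(h))$ at every point of $K$, where $h$ is a
local equation of $K$. Then $q(S)=2$ and $\alpha$ is a Galois double cover.
\end{prop}

\begin{proof}
\emph{A reflection near $K$.}
At $p\in K$ write $\eta=df$ and $\xi=dg$, with $f(p)=g(p)=0$. As $v(g)$ is an
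equation of $K$, the hypothesis reads
\[I_p=(f_x,f_y)=(v(g),v(h)).\]
If $df(p)\ne0$, then $v(h)(p)\neq0$, so $f,h$ are coordinates at $p$. If
$df(p)=0$, then $I_p$ is a proper ideal of finite colength, hence not
principal, and both pairs of generators are bases of $I_p/\mathfrak m_pI_p$.
By \eqref{local} the determinant of the change of basis is
$(g_xh_y-g_yh_x)(p)$, so $g,h$ are coordinates at $p$.

What follows is symmetric in $f$ and $g$, so suppose that $x=f$, $y=h$ are
coordinates. Then $g_y$ is an equation of $K=\{y=0\}$, and $g(x,y)-g(x,0)$ is
$y^2$ times a unit. After multiplying $y$ by a unit we have
\begin{equation}\label{fold}
f=x,\qquad g=\phi(x)+y^2 .
\end{equation}
Thus $(x,y)\mapsto(x,-y)$ is the only nontrivial automorphism of the germ
$(S,p)$ that preserves $\eta$ and $\xi$. By uniqueness these reflections glue
to an involution $\iota$ of a neighbourhood of $K$.

\emph{Extension to $S$.}
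Embed $S$ by a very ample system $|nK|$. By Kodaira vanishing, the restriction
$H^0(\Oh_S(nK))\to H^0(\Oh_{mK}(nK))$ is bijective for all $m>n$. So an
$n$-canonical form defined near $K$ agrees with a unique global one to
infinite order along $K$, and therefore in a neighbourhood of $K$. It follows
that $\iota^*$ is a linear involution of $H^0(\Oh_S(nK))$. The corresponding
projective transformation coincides with $\iota$ on an open subset of $S$.
It therefore maps $S$ to itself, and extends $\iota$ to an involution of $S$
preserving $\eta$ and $\xi$.

\emph{The quotient.}
At a fixed point outside $K$ the differential of $\iota$ would be the
identity, which is impossible for a nontrivial involution. So $A=S/\iota$ is
smooth. By \eqref{fold} the forms $\eta,\xi$ descend to a global frame of
$\Omega^1_A$. Hence the Albanese map of $A$ is an \'etale cover of an abelian
surface, and $A$ is itself abelian. The line bundle $L$ of the double cover
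$\pi\colon S\to A$ is ample, because $\pi^*L=K_S$. Thus
$q(S)=2+h^1(L^{-1})=2$. Finally $\pi$ factors through $\alpha$, which is not
birational since $S$ is of general type. So the isogeny $\Alb(S)\to A$ has
degree one, and it identifies $\alpha$ with $\pi$.
\end{proof}

\section{Proof of the main theorem}

\paragraph{The inequality.}
Split $R$ into its transverse and null parts,
\[R=T+N,\qquad T=\sum_{i\le s}n_iC_i,\qquad N=\sum_{j>s}n_jC_j ,\]
and put $T_{red}=\sum_{i\le s}C_i$. The support of $R$ is connected, and
$T\neq0$ by Lemma~\ref{hodge}. We can therefore number the curves so that
every $C_j$ with $j>s$ meets a curve of smaller index.

Pass from the divisor $0$ to $R$ by adding one curve at a time: first $n_1$
copies of $C_1$, then $n_2$ copies of $C_2$, and so on. By
Proposition~\ref{step}, a copy of a transverse curve $C_i$ increases $z$ by
at most $R\per C_i+C_i^2$. A copy of a null curve $C_j$ increases it by at
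most
\begin{equation}\label{nullstep}
R\per C_j+1+T_{red}\per C_j .
\end{equation}
Indeed, item 2 applies if $C_j$ meets $T$, and item 3 applies if it does not.
Summing these bounds and using \eqref{c2}, we obtain the first line of
\begin{equation}\label{chain}
\begin{aligned}
c_2(S)&\le K\per R+\sum_{i\le s}C_i\per(n_iC_i+N)+\sum_{j>s}n_j\\
&\le K\per R+K\per T_{red}+K\per N\\
&=2K^2-K\per(2E+T-T_{red})\ \le\ 2K^2 .
\end{aligned}
\end{equation}
The second line holds because $K-n_iC_i-N$ is effective and does not contain
$C_i$, and because $K\per C_j\ge1$. This proves the inequality.

\paragraph{The case of equality.}
Assume $c_2(S)=2K^2$, so that every bound used above is attained. The last
line of \eqref{chain} gives $E=0$ and $T=T_{red}$. Comparing \eqref{nullstep}
with item 2 of Proposition~\ref{step} gives $T\per C_j\le1$ for all $j>s$.
Hence $N\per C_j=K\per C_j-T\per C_j\ge0$, so $N^2\ge0$, and $N=0$ by
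Lemma~\ref{hodge}. Equality in the second line of \eqref{chain} now says that
$C_i\per(K-C_i)=0$ for all $i$. As $K$ is reduced and connected, it is
irreducible.

Let $h$ denote a local equation of $K$. By the proof of item 1 of
Proposition~\ref{step}, the scheme $\{h=v(h)=0\}$ has length $2K^2$. It
contains $Z$, which has the same length by \eqref{c2}. So $I=(h,v(h))$, and
Proposition~\ref{double} shows that $q(S)=2$ and that $\alpha$ is a Galois
double cover.

Conversely, let $S$ be a Galois double cover of an abelian surface, with
associated line bundle $L$. Then $K_S^2=2L^2$ and
$\chi(\Oh_S)=\chi(L^{-1})=L^2/2$, so $K_S^2=4\chi(\Oh_S)$. \qed

\section{An example and a remark}

\begin{ex}
The estimate $c_2(S)\le K\per(R+T_{red}+N)$ in \eqref{chain} can be sharp
when $K$ is not reduced. Let $S$ be a simple cyclic cover of degree $n\ge2$
of an abelian surface, branched along a smooth ample curve. Let $C$ be the
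reduced ramification curve, and pull back $\eta,\xi$ from the abelian
surface. Then $K=R=T=(n-1)C$ and
\[c_2(S)=-(n-1)\,e(C)=(n-1)\,C\per(K+C)=K\per(R+T_{red}).\]
\end{ex}

\begin{rem}
Suppose that $S$ has Albanese dimension 2 but is only minimal of general
type. Then $K$ is still nef, big and connected, and the one step of
\eqref{chain} that fails is $K\per C_j\ge1$. The argument gives
$c_2(S)\le2K^2+\sum n_j$, where the sum runs over the $(-2)$-curves in $R$.
We do not know whether the count can be refined to remove this term, and so
to recover the results of \cite{Pa}, \cite{BPS} and \cite{LZ} on the Severi
inequality for such surfaces.
\end{rem}

\end{document}
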